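\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\z}{\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long time existence for a Boussinesq system]{A short proof of long time
existence for a two-dimensional strongly dispersive Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract}. Saut and Xu proved, by paradifferential
symmetrization and normal forms, that the two-dimensional Boussinesq system of
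KdV--KdV type has uniformly bounded solutions up to times of order
$\epsilon^{-2/3}$. We obtain their theorem from the contraction principle and
one elementary bilinear estimate. In a last section, which that proof does not
use, we add an energy identity and reach the time scale $1/\epsilon$.

\tableofcontents

\section{Introduction}

\subsection{The general setting}

Long surface water waves of small amplitude are described by the (abcd)
Boussinesq systems of \cite{BCS,BCL},
\[
\left\{\begin{aligned}
&\p_t\z+\na\cdot\vv v+\epsilon\na\cdot(\z\vv v)
 +\epsilon\bigl(a\na\cdot\Delta\vv v-b\Delta\p_t\z\bigr)=0,\\
&\p_t\vv v+\na\z+\tfrac{\epsilon}{2}\na|\vv v|^2
 +\epsilon\bigl(c\na\Delta\z-d\Delta\p_t\vv v\bigr)=\vv 0.
\end{aligned}\right.
\]
The real unknowns $\z$ and $\vv v$ are the surface elevation and a horizontal
velocity, and $\epsilon$ measures both the nonlinearity and the dispersion. To
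justify these models one needs solutions that stay bounded, uniformly in
$\epsilon$, for times of order $1/\epsilon$. For most admissible parameters such
solutions were constructed in \cite{Bu,MSZ,SWX,SX1}. These works leave out the
case $b=d=0$, $a=c>0$. With $a=c=1$ and $x\in\R^2$, the Cauchy problem in this
case is
\begin{equation}\label{Bsq}
\left\{\begin{aligned}
&\p_t\z+(1+\epsilon\Delta)\na\cdot\vv v+\epsilon\na\cdot(\z\vv v)=0,\\
&\p_t\vv v+(1+\epsilon\Delta)\na\z+\tfrac{\epsilon}{2}\na|\vv v|^2=\vv 0,\\
&(\z,\vv v)|_{t=0}=(\z_0,\vv v_0).
\end{aligned}\right.
\end{equation}
Its dispersion relation
\[
\Lambda(\xi)=|\xi|-\epsilon|\xi|^3
\]
vanishes on the circle $\epsilon|\xi|^2=1$, where the usual symmetrizers
degenerate.

Linares, Pilod and Saut \cite{LPS} solved \eqref{Bsq} for curl-free data in
$H^s$, $s>3/2$, up to times of order $\epsilon^{-1/2}$. They used a fixed point
argument based on local smoothing, maximal function and Strichartz estimates.
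Saut and Xu reached the time scale $\epsilon^{-2/3}$, first in one dimension
\cite{SX2} and then in two \cite{SX3}. Their two-dimensional proof symmetrizes
the system with a paradifferential good unknown and applies a normal form away
from the resonances. Near the resonances it uses angular decompositions and
volume bounds. For recent lifespan results on related models we refer to
\cite{PSTT,TS,Imp}.

\subsection{The main result}

Our purpose is to give a short, self-contained proof of the following theorem.

\begin{theorem}\label{main}
Let $s\geq3$ and let $(\z_0,\vv v_0)\in H^s(\R^2)$ satisfy
$\p_1v_0^2=\p_2v_0^1$. Set $M=\|\z_0\|_{H^s}+\|\vv v_0\|_{H^s}$. There is
$T_0=T_0(s,M)>0$ such that, for every $\epsilon\in(0,1]$, problem \eqref{Bsq} has
a unique solution $(\z,\vv v)\in C([0,T_0\epsilon^{-2/3}];H^s(\R^2))$, and
\[
\sup_{0\leq t\leq T_0\epsilon^{-2/3}}
\bigl(\|\z(t)\|_{H^s}+\|\vv v(t)\|_{H^s}\bigr)\leq3M.
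\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SX3}, where it is also assumed that $s\geq5$,
that $\epsilon$ is small and that the data have mean zero.
\end{remark}

Whether the time scale $1/\epsilon$ can be reached is left open in \cite{SX3},
and we know of no later answer. It can, at the price of one more argument.

\begin{theorem}\label{long}
Let $s$, $(\z_0,\vv v_0)$ and $M$ be as above. There is $c_s\in(0,1]$ such that,
if $T_1=c_s(1+M)^{-2}$ and $0<\epsilon\leq T_1$, the solution of \eqref{Bsq}
exists in $C([0,T_1/\epsilon];H^s(\R^2))$ and satisfies
$\|\z(t)\|_{H^s}+\|\vv v(t)\|_{H^s}\leq10M$ on $[0,T_1/\epsilon]$.
\end{theorem}

\subsection{Main ideas of the proof}

We treat \eqref{Bsq} as a semilinear system. What must be controlled is the
derivative falling on a wave of frequency about $\xi$ that is multiplied by a
wave of much lower frequency $\eta$. We estimate this product in $L^2$ of
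space-time. By the Cauchy--Schwarz inequality, this amounts to measuring the set
of $\eta$ on which $\Lambda(\eta)\pm\Lambda(\xi-\eta)$ is within $1/T$ of a given
value. There are two regimes.

{\it (1)} If $\epsilon|\xi|^2\geq3/4$, the two group velocities differ by at least
$\epsilon|\xi|^2/4$. This recovers the derivative, and the interaction has size
$(\epsilon T)^{1/2}$ over a time $T$. The circle $\epsilon|\xi|^2=1$ lies in this
regime and needs no special care.

{\it (2)} If $\epsilon|\xi|^2<3/4$, the derivative costs at most
$\epsilon^{-1/2}$, while the curvature of the cone $\eta\mapsto|\eta|$ gains
$T^{-1/4}$. The interaction has size $\epsilon^{1/2}T^{3/4}$.

Both sizes are small when $T=T_0\epsilon^{-2/3}$ with $T_0$ small, and Picard
iteration converges. This is the whole proof of Theorem \ref{main}, which takes
up Sections \ref{sec2}--\ref{sec4}. For Theorem \ref{long}, proved in Section
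\ref{sec5}, we replace (2) by an energy estimate. This is possible because
$1+\epsilon\Delta$ is uniformly positive in that regime.

The tools are classical. Reducing bilinear estimates to the measure of level sets
of the phase is the method of Bourgain \cite{Bo1}, Klainerman and Machedon
\cite{KM}, and Kenig, Ponce and Vega \cite{KPV}. The frequency-restricted
estimates of \cite{COS} are a recent form of it. The gain from distinct group
velocities is that of \cite{Bo2}, and the passage from free to forced waves is
the transference argument of \cite{KM}. Bilinear estimates that are uniform in a
long wave parameter were used for the one-dimensional Boussinesq equation in
\cite{HY}. The Hamiltonian form of \eqref{Bsq}, its diagonalization, and a
smoothing effect above the frequency $\epsilon^{-1/2}$ are in \cite{LPS}. The
energy of Section \ref{sec5} is the analogue of a symmetrizer used in \cite{SWX}
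for another (abcd) system. Our contribution is Lemma \ref{phase} and its
application to \eqref{Bsq}. None of the cited results is used in the proofs.

\section{Preliminary}\label{sec2}

\subsection{Definitions and notations}

Throughout, $0<\epsilon\leq1$ and $T>0$. We write $f\lesssim g$ when $f\leq Cg$
with $C$ depending at most on the Sobolev index. We set
$\jb{\xi}=(1+|\xi|^2)^{1/2}$, $\|f\|_{H^s}=\|\jb{D}^sf\|_{L^2}$ and
$L^1_TH^s=L^1(0,T;H^s)$, and we denote the $L^2$ scalar product by
$(\cdot\,|\,\cdot)_2$. For signs $\mu,\nu\in\{+,-\}$, which we omit from the
notation, and for $\xi\in\R^2$, $\tau\in\R$, let
\[
\Phi_\xi(\eta)=\mu\Lambda(\eta)+\nu\Lambda(\xi-\eta),\qquad
E(\xi,\tau)=\{\eta\in\R^2:\ |\Phi_\xi(\eta)-\tau|\leq1/T\}.
\]

\subsection{Analysis of the phases}

Let $\phi$ be a real $C^2$ function on an interval $I$ and let $\lambda>0$. Then
\begin{equation}\label{sublevel}
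\bigl|\{x\in I:\ |\phi(x)-\tau|\leq1/T\}\bigr|\leq
\begin{cases}
2(\lambda T)^{-1}&\text{if }|\phi'|\geq\lambda\text{ on }I,\\
6(\lambda T)^{-1/2}&\text{if }\phi''\geq\lambda\text{ on }I.
\end{cases}
\end{equation}
The first bound is the mean value theorem. For the second, remove the interval
where $|\phi'|\leq(\lambda/T)^{1/2}$, whose length is at most
$2(\lambda T)^{-1/2}$, and apply the first bound to the at most two intervals
that remain.

\begin{lemma}\label{phase}
For all signs $\mu,\nu$ and all $\xi\in\R^2$, $\tau\in\R$,
\[
|\xi|^2\int_{E(\xi,\tau)}\frac{d\eta}{\jb{\eta}^4}
\lesssim1+\frac{1}{\epsilon T}+\frac{1}{\epsilon\sqrt T}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu=+$ and, after a rotation, that $\xi=(|\xi|,0)\neq0$. Let
$\mathbb D$ be the disc $|\eta|\leq|\xi|/100$.

\smallskip
{\it (1) The exterior of $\mathbb D$} contributes at most
$|\xi|^2\int_{\R^2\setminus\mathbb D}|\eta|^{-4}\,d\eta\lesssim1$.

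\smallskip
{\it (2) The disc $\mathbb D$, when $\epsilon|\xi|^2\geq3/4$.} Since
$\na\Lambda(\eta)=\eta/|\eta|-3\epsilon|\eta|\eta$, we have on
$\mathbb D\setminus\{0\}$
\[
|\p_{\eta_1}\Phi_\xi|\geq3\epsilon(|\xi|-|\eta|)^2-3\epsilon|\eta|^2-2
\geq2.94\,\epsilon|\xi|^2-2\geq\tfrac14\epsilon|\xi|^2.
\]
By \eqref{sublevel}, for each $\eta_2\neq0$ the horizontal slice of
$E(\xi,\tau)\cap\mathbb D$ has measure at most $8/(\epsilon|\xi|^2T)$.
Integrating against $|\xi|^2\jb{\eta_2}^{-4}\,d\eta_2$ gives a contribution
$\lesssim1/(\epsilon T)$.

\smallskip
{\it (3) The disc $\mathbb D$, when $\epsilon|\xi|^2<3/4$.} The Hessians of
$|\eta|$ and $|\eta|^3$ have norms $1/|\eta|$ and $6|\eta|$. So on
$\mathbb D\setminus\{0\}$ the Hessian of $\Phi_\xi(\eta)-|\eta|$ has norm at most
\[
6\epsilon|\eta|+6\epsilon|\xi-\eta|+\frac{1}{|\xi-\eta|}
\leq\frac{6}{|\xi|}\leq\frac{0.06}{|\eta|}.
\]
On the part of $\mathbb D$ where $|\eta_1|\leq|\eta_2|$ it follows that
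\[
\p_{\eta_1}^2\Phi_\xi\geq\frac{\eta_2^2}{|\eta|^3}-\frac{0.06}{|\eta|}
\geq\frac{0.44}{|\eta|}\geq\frac{1}{4|\eta_2|}.
\]
The horizontal slices of this part are intervals. By \eqref{sublevel}, it
contributes at most
\[
12|\xi|^2\int_{\R}\Bigl(\frac{|\eta_2|}{T}\Bigr)^{1/2}
\frac{d\eta_2}{\jb{\eta_2}^4}\lesssim\frac{1}{\epsilon\sqrt T}.
\]
On the part where $|\eta_2|\leq|\eta_1|$, exchange the roles of $\eta_1$ and
$\eta_2$.
\end{proof}

\subsection{A bilinear estimate}

\begin{lemma}\label{bilinear}
Let $m(\xi,\eta)$ be measurable and bounded in $\eta$ for each $\xi$, and suppose
that $\int_{E(\xi,\tau)}|m(\xi,\eta)|^2\,d\eta\leq B^2$ for all $\xi,\tau$. For
$f,g\in L^2(\R^2)$ set
\[
I(t,\xi)=\int_{\R^2}e^{it\Phi_\xi(\eta)}m(\xi,\eta)f(\eta)g(\xi-\eta)\,d\eta.
\]
Then $\|I\|_{L^1_TL^2_\xi}\lesssim TB\|f\|_{L^2}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $\omega(t)=4t^{-2}\sin^2(t/2)$ is at least $1/2$ on $[0,1]$,
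and $\int_\R\omega(t)e^{it\tau}dt=2\pi(1-|\tau|)_+$. Fix $\xi$ and put
$h(\eta)=f(\eta)g(\xi-\eta)$. Expanding the square, we find
\[
\int_0^T|I|^2dt\leq2\int_\R\omega(t/T)|I|^2dt
\leq4\pi T\iint_{|\Phi_\xi(\eta)-\Phi_\xi(\eta')|\leq1/T}
|m(\xi,\eta')h(\eta)|\,|m(\xi,\eta)h(\eta')|\,d\eta\,d\eta'.
\]
The domain is symmetric in $(\eta,\eta')$, so by the Cauchy--Schwarz inequality
we may replace the integrand by $|m(\xi,\eta')h(\eta)|^2$. Integrating first in
$\eta'\in E(\xi,\Phi_\xi(\eta))$, we get
\[
\int_0^T|I(t,\xi)|^2dt\leq4\pi TB^2\int_{\R^2}|f(\eta)g(\xi-\eta)|^2\,d\eta.
\]
Now integrate in $\xi$ and use
$\|I\|_{L^1_TL^2}\leq T^{1/2}\|I\|_{L^2_TL^2}$.
\end{proof}

\section{Reformulation of system \eqref{Bsq}}\label{sec3}

\subsection{The linear flow and the solution space}

For $U=(\z,\vv v)$ and $W=(z,\vv w)$ set
\[
L=1+\epsilon\Delta,\qquad JU=(\na\cdot\vv v,\na\z),\qquad
N(U,W)=(\vv v\cdot\vv w,\ \z\vv w+z\vv v).
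\]
The operator $J$ is skew-adjoint, the product $N$ is symmetric, and \eqref{Bsq}
reads
\begin{equation}\label{eqU}
(\p_t+LJ)U=-\tfrac{\epsilon}{2}JN(U,U),\qquad U(0)=U_0=(\z_0,\vv v_0).
\end{equation}
Let $\cH^\sigma$ be the space of real $U=(\z,\vv v)\in H^\sigma$ with curl-free
$\vv v$. Every field in the range of $J$ is curl-free in this sense, and
$J^2=\Delta$ on curl-free fields. Hence $\Pi_\pm=\frac12(1\pm i|D|^{-1}J)$ are
complementary orthogonal projections on the complexification of $\cH^\sigma$, and
\[
S(t):=e^{-tLJ}=e^{it\Lambda(D)}\Pi_++e^{-it\Lambda(D)}\Pi_-
\]
is a group of isometries of $\cH^\sigma$.

Let $X^\sigma_T$ be the space of $U\in C([0,T];\cH^\sigma)$ for which
\[
\|U\|_{X^\sigma_T}:=\|U(0)\|_{H^\sigma}+\|(\p_t+LJ)U\|_{L^1_TH^\sigma}<\infty.
\]
Duhamel's formula can be written as
\begin{equation}\label{Duhamel}
U(t)=S(t)U(0)+\int_0^T\mathbf 1_{t'<t}\,S(t)F(t')\,dt',\qquad
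F(t')=S(-t')\bigl[(\p_t+LJ)U\bigr](t').
\end{equation}
It identifies $X^\sigma_T$ with the Banach space
$\cH^\sigma\times L^1(0,T;\cH^\sigma)$, and it shows that
$\|U(t)\|_{H^\sigma}\leq\|U\|_{X^\sigma_T}$ on $[0,T]$.

\subsection{Main proposition}

\begin{proposition}\label{key}
Let $\sigma\geq2$ and
$\kappa(T)=\epsilon T+(\epsilon T)^{1/2}+\epsilon^{1/2}T^{3/4}$. There is a
constant $C_\sigma$, depending only on $\sigma$, such that
\[
\epsilon\|JN(U,W)\|_{L^1_TH^\sigma}
\leq C_\sigma\,\kappa(T)\,\|U\|_{X^\sigma_T}\|W\|_{X^\sigma_T}.
\]
\end{proposition}

\begin{proof}
Suppose first that $U=S(t)F$ and $W=S(t)G$ with $F,G\in\cH^\sigma$. Each
component of the Fourier transform of $\jb{D}^\sigma JN(U,W)$ is a finite sum of
integrals of the form in Lemma \ref{bilinear}. In them, $f$ and $g$ are
components of $\jb{\cdot}^\sigma\widehat{\Pi_\mu F}$ and
$\jb{\cdot}^\sigma\widehat{\Pi_\nu G}$, and
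\[
|m(\xi,\eta)|\lesssim
\frac{|\xi|\jb{\xi}^\sigma}{\jb{\eta}^\sigma\jb{\xi-\eta}^\sigma}
\lesssim\frac{|\xi|}{\jb{\eta}^2}+\frac{|\xi|}{\jb{\xi-\eta}^2}.
\]
The substitution $\eta\mapsto\xi-\eta$ only exchanges $\mu$ and $\nu$, so Lemma
\ref{phase} applies to both terms. It allows us to take
$B\lesssim1+(\epsilon T)^{-1/2}+\epsilon^{-1/2}T^{-1/4}$, that is,
$\epsilon TB\lesssim\kappa(T)$. Lemma \ref{bilinear} then gives
\[
\epsilon\|JN(S(t)F,S(t)G)\|_{L^1_TH^\sigma}
\lesssim\kappa(T)\|F\|_{H^\sigma}\|G\|_{H^\sigma}.
\]
For general $U$ and $W$, insert \eqref{Duhamel} for each of them, use Minkowski's
inequality, bound the indicator functions by $1$, and apply the estimate just
proved. Since
$\|U(0)\|_{H^\sigma}+\int_0^T\|F(t')\|_{H^\sigma}dt'=\|U\|_{X^\sigma_T}$, and
likewise for $W$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

{\bf Step 1. Existence and the bound.} Let $T_0=(1+12C_sM)^{-2}$ and
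$T=T_0\epsilon^{-2/3}$. Then $\kappa(T)\leq3T_0^{1/2}$, so
$2C_s\kappa(T)M\leq1/2$. Define
\[
\Gamma U(t)=S(t)U_0-\frac{\epsilon}{2}\int_0^tS(t-t')JN(U,U)(t')\,dt'.
\]
We have $\|U_0\|_{H^s}\leq M$ and $N(U,U)-N(W,W)=N(U+W,U-W)$. For $U,W$ in the
closed ball of radius $2M$ of $X^s_T$, Proposition \ref{key} therefore gives
\begin{align*}
\|\Gamma U\|_{X^s_T}&\leq M+2C_s\kappa(T)M^2\leq2M,\\
\|\Gamma U-\Gamma W\|_{X^s_T}&\leq2C_s\kappa(T)M\|U-W\|_{X^s_T}
\leq\tfrac12\|U-W\|_{X^s_T}.
\end{align*}
Thus $\Gamma$ has a fixed point $U=(\z,\vv v)$ in this ball. It belongs to
$C([0,T];H^s)$, solves \eqref{eqU}, and satisfies
\[
\|\z(t)\|_{H^s}+\|\vv v(t)\|_{H^s}\leq\sqrt2\,\|U\|_{X^s_T}\leq3M,
\qquad0\leq t\leq T.
\]

\smallskip
{\bf Step 2. Uniqueness.} Let $T>0$ be arbitrary, and let $U,W\in C([0,T];H^s)$
be two solutions with data $U_0$. They remain curl-free, because $\p_t\vv v$ is a
gradient. Since $s\geq3$ and $H^3$ is an algebra, the right-hand side of
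\eqref{eqU} lies in $C([0,T];H^2)$, so $U,W\in X^2_T$. For $0<T'\leq T$,
Proposition \ref{key} with $\sigma=2$ yields
\[
\|U-W\|_{X^2_{T'}}\leq C_2\,\kappa(T')\,\|U+W\|_{X^2_T}\|U-W\|_{X^2_{T'}}.
\]
As $\kappa(T')\to0$ when $T'\to0$, the solutions agree near $t=0$. The same
argument, started at the last time up to which they agree, shows that this time
is $T$. Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{long}}\label{sec5}

\subsection{The continuity argument}

We may assume $M>0$. By Section \ref{sec4}, there is a maximal solution on an
interval $[0,T^*)$. It belongs to $X^s_T$ for every $T<T^*$, and its $H^s$ norm
is unbounded if $T^*<\infty$. Since $\|U(t)\|_{H^s}$ is continuous in $t$ and
$\|U_0\|_{H^s}\leq M$, Proposition \ref{apriori} below shows that
$\|U(t)\|_{H^s}\leq7M$ as long as $t<T^*$ and $t\leq T_1/\epsilon$. Hence
$T^*>T_1/\epsilon$, and Theorem \ref{long} follows because $7\sqrt2<10$.

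\subsection{The a priori estimate}

\begin{proposition}\label{apriori}
Let $c_s$ be small enough, and let $\epsilon\leq T_1$ and $\epsilon T\leq T_1$.
If $U\in X^s_T$ solves \eqref{eqU} and $\|U(t)\|_{H^s}\leq8M$ on $[0,T]$, then
$\|U(t)\|_{H^s}\leq7M$ on $[0,T]$.
\end{proposition}

\begin{proof}
Each of $\epsilon M$, $\epsilon TM$ and $(\epsilon T)^{1/2}M$ is at most
$\sqrt{c_s}$. We use this freely to absorb constants.

\smallskip
{\bf Step 1. Splitting the frequencies.} Fix a smooth function
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac45]$ and to $0$ on
$[\frac9{10},\infty)$. Set
\[
a_1(\xi)=\jb{\xi}^s\chi(\epsilon|\xi|^2),\qquad
a_2(\xi)=\jb{\xi}^s-a_1(\xi),\qquad W_j=a_j(D)U\in X^0_T.
\]
Then $\|W_j(t)\|_{L^2}\leq\|U(t)\|_{H^s}\leq\|W_1(t)\|_{L^2}+\|W_2(t)\|_{L^2}$,
and \eqref{eqU} gives
\begin{equation}\label{eqW}
(\p_t+LJ)W_j+\epsilon JN(U,W_j)=\epsilon R_j,\qquad
R_j=\tfrac12J\bigl(N(U,W_j)+N(W_j,U)-a_j(D)N(U,U)\bigr).
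\end{equation}
Uniformly in $\epsilon$, we have $|a_j(\xi)|\leq\jb{\xi}^s$ and
$|\na a_j(\xi)|\lesssim\jb{\xi}^{s-1}$. For $|\eta|\leq|\xi-\eta|$ the mean value
theorem then gives
\[
|\xi|\,|a_j(\xi)-a_j(\xi-\eta)-a_j(\eta)|
\lesssim|\xi|\bigl(|\eta|\jb{\xi-\eta}^{s-1}+\jb{\eta}^s\bigr)
\lesssim\jb{\eta}\jb{\xi-\eta}^s.
\]
The case $|\eta|\geq|\xi-\eta|$ is symmetric. By Young's inequality,
\begin{equation}\label{remainder}
\|R_j\|_{L^2}\lesssim\|\jb{\cdot}\widehat U\|_{L^1}\|U\|_{H^s}\lesssim M^2.
\end{equation}

\smallskip
{\bf Step 2. High frequencies.} We claim that
\begin{equation}\label{high}
\epsilon\|JN(U,W_2)\|_{L^1_TL^2}
\lesssim(\epsilon T)^{1/2}\|U\|_{X^2_T}\|W_2\|_{X^0_T}.
\end{equation}
Indeed, $W_2$ and all the free waves in its representation \eqref{Duhamel} have
Fourier support in $\{\epsilon|\xi|^2\geq4/5\}$. So we can repeat the proof of
Proposition \ref{key} with
\[
|m(\xi,\eta)|\lesssim|\xi|\jb{\eta}^{-2}\,
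\mathbf 1_{\epsilon|\xi-\eta|^2\geq4/5}.
\]
This symbol vanishes in case (3) of the proof of Lemma \ref{phase}, because there
$\epsilon|\xi-\eta|^2\leq\frac34(1.01)^2<\frac45$. Cases (1) and (2) give
$B^2\lesssim1+(\epsilon T)^{-1}\lesssim(\epsilon T)^{-1}$, and \eqref{high}
follows.

Since $H^3$ is an algebra, \eqref{eqU} gives
$\|U\|_{X^2_T}\leq M+C\epsilon TM^2\leq2M$. Combining \eqref{eqW},
\eqref{remainder} and \eqref{high}, we get
\[
\|W_2\|_{X^0_T}\leq M+C\epsilon TM^2+C(\epsilon T)^{1/2}M\|W_2\|_{X^0_T}.
\]
Hence $\|W_2(t)\|_{L^2}\leq\|W_2\|_{X^0_T}\leq2M$.

\smallskip
{\bf Step 3. Low frequencies.} The operator $A=L+\epsilon N(U,\cdot)$ is
symmetric; it is the Hessian of the Hamiltonian of \eqref{Bsq}. Equation
\eqref{eqW} for $W_1$ reads
\[
\p_tW_1+JAW_1=\epsilon R_1.
\]
On the Fourier support of $W_1$ we have $\frac1{10}\leq1-\epsilon|\xi|^2\leq1$,
and $\epsilon\|U\|_{L^\infty}\lesssim\epsilon M$ is small. Therefore
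$\|AW_1\|_{L^2}\lesssim M$, and $\mathcal E=(AW_1\,|\,W_1)_2$ satisfies
\begin{equation}\label{coercive}
\tfrac1{20}\|W_1\|_{L^2}^2\leq\mathcal E\leq\tfrac{21}{20}\|W_1\|_{L^2}^2.
\end{equation}
We may differentiate $\mathcal E$, since $U\in C^1([0,T];L^2)$ and $W_1$ has
bounded Fourier support. As $AW_1\in H^1$ and $J$ is skew-adjoint,
$(JAW_1\,|\,AW_1)_2=0$. Thus
\[
\frac{d\mathcal E}{dt}=2\epsilon(R_1\,|\,AW_1)_2
+\epsilon\bigl(N(\p_tU,W_1)\,\big|\,W_1\bigr)_2.
\]
In the last term $\p_tU$ is integrated against products of two components of
$W_1$. We may therefore replace it by $P\p_tU$, where $P$ is the Fourier
projection onto the disc $\epsilon|\xi|^2\leq4$. On this disc
$|1-\epsilon|\xi|^2|\leq3$, so \eqref{eqU} gives
\[
\|P\p_tU\|_{L^\infty}\lesssim\|P\p_tU\|_{H^2}
\lesssim\|U\|_{H^3}+\epsilon\|U\|_{H^3}^2\lesssim M.
\]
Together with \eqref{remainder}, this shows that
$|d\mathcal E/dt|\lesssim\epsilon M^3$. By \eqref{coercive},
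\[
\|W_1(t)\|_{L^2}^2\leq21M^2+C\epsilon TM^3\leq25M^2.
\]
Adding the bound of Step 2, we conclude that $\|U(t)\|_{H^s}\leq5M+2M=7M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and
other systems for small-amplitude long waves in nonlinear dispersive media. I:
Derivation and linear theory}, J. Nonlinear Sci. 12 (2002), 283--318.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations
for water waves}, Arch. Ration. Mech. Anal. 178 (2005), 373--410.

\bibitem{Bo1} J. Bourgain, \emph{Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations. II},
Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{Bo2} J. Bourgain, \emph{Refinements of Strichartz' inequality and
applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998),
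253--283.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of
Boussinesq-type systems}, J. Math. Pures Appl. 106 (2016), 203--236.

\bibitem{COS} S. Correia, F. Oliveira and J. D. Silva, \emph{Sharp local
well-posedness and nonlinear smoothing for dispersive equations through
frequency-restricted estimates}, SIAM J. Math. Anal. 56 (2024).

\bibitem{HY} Y. Hong and C. Yang, \emph{On the Korteweg--de Vries limit for the
Boussinesq equation}, arXiv:2403.16648.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with
applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null
forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993),
1221--1268.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Well-posedness of
strongly dispersive two-dimensional surface wave Boussinesq systems}, SIAM J.
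Math. Anal. 44 (2012), 4195--4221.

\bibitem{MSZ} M. Ming, J.-C. Saut and P. Zhang, \emph{Long-time existence of
solutions to Boussinesq systems}, SIAM J. Math. Anal. 44 (2012), 4078--4100.

\bibitem{PSTT} D. Pilod, S. Selberg, N. S. Taki and A. Tesfahun, \emph{Improved
existence time for the Whitham equation and a Whitham--Boussinesq system},
arXiv:2508.08809.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large
time for surface-waves-type Boussinesq systems II}, SIAM J. Math. Anal. 49
(2017), 2321--2386.

\bibitem{SX1} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for
surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

\bibitem{SX2} J.-C. Saut and L. Xu, \emph{Long time existence for a strongly
dispersive Boussinesq system}, SIAM J. Math. Anal. 52 (2020), 2803--2848.

\bibitem{SX3} J.-C. Saut and L. Xu, \emph{Long time existence for a
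two-dimensional strongly dispersive Boussinesq system}, Comm. Partial
Differential Equations 46 (2021), 2057--2087; arXiv:2009.03050.

\bibitem{TS} A. Tesfahun and S. Selberg, \emph{Improved existence time for a
capillary-gravity Boussinesq system}, arXiv:2609.39891.

\bibitem{Imp} \emph{Improved existence time for nonlinear dispersive equations
and systems}, preprint, arXiv:2612.28779.

\end{thebibliography}

\end{document}
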